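\documentclass[10pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cW}{\mathcal{W}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[A short proof of undecidability for 2 polycubes]
{A short proof that translational tiling with \\ 2 polycubes is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 52C22, 68Q17}
\keywords{tiling, translation, polycube, undecidability}

\begin{abstract}
We give a short proof of Kim's theorem that no algorithm decides whether two connected polycubes tile $\Z^3$ by translation.
The proof uses only Berger's theorem on Wang tiles.
Both polycubes are connected by construction, and one of them does not depend on the input: it is a $3 \times 35 \times 1$ plate with its central cube removed.
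\end{abstract}

\maketitle

\section{Introduction}

\subsection{Tiling and undecidability}

The study of undecidable tiling problems begins with the domino problem of Wang~\cite{Wang}.
Its input is a finite set of unit squares with colored edges, now called Wang tiles.
The question is whether translates of these squares can be placed on all points of $\Z^2$ so that touching edges agree in color.
Berger proved that no algorithm answers this question~\cite{Berger}.
His theorem is the only outside result that we use.

Golomb replaced the colors by shapes, which made translational tiling with polyominoes undecidable~\cite{Golomb}.
Ollinger showed that $11$ polyominoes suffice~\cite{Ollinger}.
This led to the question of which pairs $(d,\,k)$ make tiling $\Z^d$ by translates of $k$ tiles undecidable.
The case $(2,\,1)$ is decidable~\cite{Bhattacharya}.
Greenfeld and Tao proved undecidability for two tiles, and later for one, when the dimension is part of the input~\cite{GT2, GT1}.
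For connected tiles in a fixed dimension, Yang and Zhang obtained $(4,\,3)$~\cite{YZ}, Stade obtained $(2,\,4)$~\cite{Stade}, and Kim obtained $(3,\,2)$~\cite{Kim}.

Kim's proof encodes Wang tiles by restrictions on triples of heights, called the cyclic triomino problem.
It enforces these restrictions with two disconnected polycubes built from blockers and towers, and aligns the polycubes with bumps and dents.
A general simulation theorem then makes them connected.
Recently, Demaine and Langerman proved the stronger result $(3,\,1)$~\cite{DL1}.
Their proof is a chain of five reductions, verified in Lean.
It includes the Sudoku construction of~\cite{GT1}, an encoding adapted from~\cite{OpenAI}, and Kim's simulation theorem.

Here we prove the case $(3,\,2)$ by a shorter route, with two simplifications.
First, restrictions on \emph{pairs} of heights are enough if the pairs may be two steps apart, so no blockers or towers are needed.
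Second, when layers of long bars alternate with layers of perpendicular plates, each bar touches many plates.
A connected polycube can therefore reach all the places it needs, so no simulation theorem is needed.
The holes in the plates both enforce the restrictions and align the tiles.

We take two ideas from Kim~\cite{Kim}, along with the names of the two tiles.
One is to stack a large \emph{brick} in columns and store information in the heights of the columns.
The other is to use a \emph{filler} with a hole, threaded on a pole of the brick, so that the filler cannot tile alone.
Plugging unused recesses with a small tile is an older device~\cite{Ollinger, DL3, Stade}, and our use of separate ranges for separate rules resembles the buckets in~\cite{Stade}.
Labeling by a Sidon-type set, so that a difference identifies a pair of labels, is also a standard idea.

\medskip
\noindent
In Section~2, we define the peg problem and reduce the domino problem to it.\\
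In Section~3, we encode the peg problem with two connected polycubes, which proves the main theorem.

\subsection{Notation}

We write $[a,\,b]$ for the set of integers from $a$ to $b$.
Sums and differences involving sets are taken elementwise; for example, $P-P=\{\,p-q \mid p,\,q\in P\,\}$.
Throughout,
\[
e_1=(1,\,0), \qquad e_2=(0,\,1), \qquad V=[-2,\,2]^2\setminus\{(0,\,0)\}.
\]

A \textbf{polycube} is a non-empty finite subset of $\Z^3$, and its elements are called \textbf{cubes}.
It is \textbf{connected} if any two of its cubes are joined by a path inside it whose steps have length $1$.
A set of polycubes \textbf{tiles} $\Z^3$ if $\Z^3$ can be partitioned into translates of its members.
The third coordinate of a cube is its \textbf{level}.
The \textbf{horizontal neighbors} of a cube $c$ are the four cubes $c\pm(1,\,0,\,0)$ and $c\pm(0,\,1,\,0)$.

\section{The peg problem and undecidability}

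In this section, we introduce a problem about integer heights on $\Z^2$.
We prove two facts about powers of $4$, and use them to encode Wang tiles in this problem.

\subsection{The peg problem}

Tiles can detect only the differences between their heights.
As Kim observes in~\cite[Section~3.1]{Kim}, restricting the differences in the directions $e_1$ and $e_2$ gives a trivial problem: if some difference is allowed in each direction, a linear function is a solution.
We therefore restrict the differences in all the directions in $V$.

A \textbf{peg system} is a pair $(Q,\,S)$ of finite sets such that
\[
V\times\{0\}\subset Q\subset V\times\Z, \qquad S\subset\Z.
\]
A function $h\colon\Z^2\to\Z$ is a \textbf{solution} if, for each $y\in\Z^2$, the numbers
\[
\varphi_y(v,\,z)=h(y-v)+z-h(y) \qquad \bigl((v,\,z)\in Q\bigr)
\]
are pairwise distinct and belong to $S$.
The \textbf{peg problem} asks whether a given peg system has a solution.

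To picture this, put a pole over each $x\in\Z^2$, with sockets at the heights $h(x)+S$.
For each $(v,\,z)\in Q$, this pole holds out a peg to the pole over $x+v$, at height $h(x)+z$.
Then $h$ is a solution exactly when every peg lands in a socket and no two pegs land in the same one.

\begin{theorem}\label{thm:peg}
The peg problem is undecidable.
\end{theorem}

\subsection{The labels}

Let $P$ be a non-empty finite set of powers of $4$.
Adding at most three elements of $P$, with repetition allowed, causes no carry in base $4$.
Hence:
\begin{equation}\label{eq:sidon}
\text{a sum of at most three elements of $P$ determines its terms up to order.}
\end{equation}
In particular, each non-zero element of $P-P$ equals $p-q$ for exactly one pair $(p,\,q)\in P^2$.
A \textbf{copy} of $P$ is a set of the form $c+P$ or $c-P$ with $c\in\Z$.

\begin{lemma}\label{lem:clique}
Every non-empty set $H\subset\Z$ with $H-H\subset P-P$ lies in a copy of $P$.
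\end{lemma}

\begin{proof}
After a translation, we may assume $0\in H$.
Each non-zero element of $H$ is then $p-q$ for a pair $(p,\,q)\in P^2$ with $p\neq q$.
Let $(p,\,q)$ and $(p',\,q')$ be two of these pairs.
We have $(p-q)-(p'-q')=r-r'$ for some $r,\,r'\in P$, that is,
\[
p+q'+r'=p'+q+r.
\]
If $p\neq p'$ and $q\neq q'$, the left side has at least two terms outside $\{p',\,q\}$, while the right side has at most one.
This contradicts \eqref{eq:sidon}.
Thus any two of the pairs agree in a coordinate.

If all the pairs end in the same $q$, then $H\subset P-q$.
Otherwise, two of them are $(p,\,q)$ and $(p,\,q')$ with $q\neq q'$.
No pair can end in both $q$ and $q'$, so every pair begins with $p$, and $H\subset p-P$.
\end{proof}

\begin{lemma}\label{lem:three}
Two copies of $P$ with three common elements are equal.
\end{lemma}

\begin{proof}
The common elements of $c+P$ and $c'+P$ correspond to the solutions of $p-q=c'-c$ in $P^2$.
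If $c\neq c'$, there is at most one.
The same holds for $c-P$ and $c'-P$.
The common elements of $c+P$ and $c'-P$ correspond to the solutions of $p+q=c'-c$, and by \eqref{eq:sidon} there are at most two.
\end{proof}

\subsection{Encoding Wang tiles}

Let $\cW$ be a non-empty finite set of Wang tiles.
Make $25$ duplicates of each tile, indexed by $(\Z/5\Z)^2$, and label all the duplicates with distinct powers of $4$.
Let $P$ be the set of labels and let $M=\max P$.
Define
\[
\begin{aligned}
D_0&=\{\,p-q \mid p,\,q\in P,\ p\neq q\,\},\\
D_1&=\{\,p-q \mid p,\,q\in P,\ p\neq q,\ \text{the right edge of $p$ matches the left edge of $q$}\,\},\\
D_2&=\{\,p-q \mid p,\,q\in P,\ p\neq q,\ \text{the top edge of $p$ matches the bottom edge of $q$}\,\}.
\end{aligned}
\]
Our peg system is
\[
Q=(V\times\{0\})\cup\{(e_1,\,2M),\,(e_2,\,4M)\}, \qquad
S=D_0\cup(D_1+2M)\cup(D_2+4M).
\]
Every element of $D_i$ has absolute value less than $M$.
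So the three parts of $S$ are disjoint, every element of $S$ is greater than $-M$, and for $i=0,\,1,\,2$,
\begin{equation}\label{eq:range}
\text{if } |\delta|<M \text{ and } \delta+2iM\in S, \text{ then } \delta\in D_i.
\end{equation}

\begin{lemma}\label{lem:wang}
$(Q,\,S)$ has a solution if and only if $\cW$ tiles the plane.
\end{lemma}

\begin{proof}
Suppose that $\cW$ tiles the plane.
Replace the tile at $x$ by its duplicate with index $x \bmod 5$, and let $h(x)$ be the label of this duplicate.
Then $h$ is injective on every $5\times5$ square.
So for each $y$, the numbers $\varphi_y(v,\,0)$ with $v\in V$ are distinct elements of $D_0$.
For $i=1,\,2$, we have $\varphi_y(e_i,\,2iM)\in D_i+2iM$, because the tiles at $y-e_i$ and $y$ match.
Thus $h$ is a solution.

Conversely, let $h$ be a solution.
If $x-y\in V$, both $h(x)-h(y)$ and its negative lie in $S$, since $V\times\{0\}\subset Q$ and $V=-V$.
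Hence $|h(x)-h(y)|<M$, and \eqref{eq:range} gives
\begin{equation}\label{eq:D0}
h(x)-h(y)\in D_0 \qquad (x-y\in V).
\end{equation}
Applying \eqref{eq:range} to $\varphi_y(e_i,\,2iM)$ now gives
\begin{equation}\label{eq:Di}
h(y-e_i)-h(y)\in D_i \qquad (y\in\Z^2,\ i=1,\,2).
\end{equation}

By \eqref{eq:D0} and Lemma~\ref{lem:clique}, the values of $h$ on any $3\times3$ square are distinct and lie in a copy of $P$.
Two such squares that differ by a unit step share six points, so their copies are equal by Lemma~\ref{lem:three}.
Therefore, a single copy contains all the values of $h$.

If this copy is $c+P$, let $g(x)=h(x)-c$.
If it is $c-P$, let $g(x)=c-h(-x)$.
In both cases $g$ takes values in $P$ and satisfies \eqref{eq:Di}; in the second case, this follows from \eqref{eq:Di} for $h$ at the point $e_i-y$.
A non-zero difference determines its pair of labels, so the tiles labeled $g(y-e_i)$ and $g(y)$ match along their common edge.
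Thus $g$ describes a tiling of the plane by $\cW$.
\end{proof}

Since $(Q,\,S)$ is computable from $\cW$, Lemma~\ref{lem:wang} and Berger's theorem prove Theorem~\ref{thm:peg}.

\section{Encoding the peg problem with polycubes}

We can now turn to the main result, which is~\cite[Theorem~4.1]{Kim} with one of the two tiles fixed.

\begin{theorem}\label{thm:main}
No algorithm decides whether two given connected polycubes tile $\Z^3$ by translation.
This remains true when one of them is required to be the $104$-cube polycube $F$ defined below.
\end{theorem}

We first cut $\Z^3$ into pieces of two fixed shapes.
One shape is $F$.
The other polycube will be a union of pieces, chosen according to a given peg system.

\subsection{The cores and the washers}

Consider the following subsets of $\Z^2$:
\[
X=[-52,\,52]\times\{0\}, \qquad Y=[-1,\,1]\times[-17,\,17], \qquad Y^\circ=Y\setminus\{(0,\,0)\}.
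\]
Define an injective linear map $\lambda\colon\Z^2\to\Z^2$ by
\[
\lambda(a,\,b)=\bigl(3(a+6b),\ 6a+b\bigr).
\]
Its image is the lattice
\[
\Lambda=\{\,(3\alpha,\,\beta) \mid \alpha,\,\beta\in\Z,\ \beta\equiv6\alpha \!\!\pmod{35}\,\},
\]
because the equations $\alpha=a+6b$ and $\beta=6a+b$ are equivalent to $35b=6\alpha-\beta$ and $a=\alpha-6b$.

\begin{lemma}\label{lem:lattice}
\leavevmode
\begin{enumerate}
\item[(a)] The translates of $X$ by $\Lambda$ partition $\Z^2$, and so do the translates of $Y$ by $\Lambda$.
\item[(b)] For every $v\in[-2,\,2]^2$, the set $Y^\circ+\lambda(v)$ meets $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $6$ is invertible modulo $35$, the lattice $\Lambda$ meets each row $\Z\times\{\beta\}$ in a progression of step $105$.
This is the length of $X$.
It meets each line $\{3\alpha\}\times\Z$ in a progression of step $35$, so the translates of $Y$ centered on this line partition the strip $[3\alpha-1,\,3\alpha+1]\times\Z$.

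(b) For $v=(a,\,b)$, both $|a+6b|$ and $|6a+b|$ are at most $14$.
Hence the point $(3(a+6b)+1,\,0)$ lies in both sets (Figure~\ref{fig:cross}).
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.09cm, y=0.09cm]
\foreach \va in {-2,...,2} {
  \foreach \vb in {-2,...,2} {
    \pgfmathsetmacro{\cx}{3*((\va)+6*(\vb))}
    \pgfmathsetmacro{\cy}{6*(\va)+(\vb)}
    \draw[fill=black!12] (\cx-1.5,\cy-17.5) rectangle (\cx+1.5,\cy+17.5);
    \draw[fill=white] (\cx-0.5,\cy-0.5) rectangle (\cx+0.5,\cy+0.5);
  }
}
\draw[fill=black, fill opacity=0.45] (-52.5,-0.5) rectangle (52.5,0.5);
\node[right] at (53,0) {$X$};
\end{tikzpicture}
\caption{$X$ meets all $25$ sets $Y^\circ+\lambda(v)$ with $v\in[-2,\,2]^2$.}
\label{fig:cross}
\end{figure}

For a polycube $E$, a point $x\in\Z^2$ and an integer $t$, write
\[
E(x,\,t)=E+(\lambda(x),\,2t).
\]
Let
\[
C=(X\times\{0\})\cup\{(0,\,0,\,1)\}, \qquad F=Y^\circ\times\{1\}.
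\]
We call the sets $C(x,\,t)$ \textbf{cores} and the sets $F(x,\,t)$ \textbf{washers}.
The core $C(x,\,t)$ consists of a \textbf{bar} at level $2t$ and a single cube $(\lambda(x),\,2t+1)$, its \textbf{tip}.
The same cube is the \textbf{hole} of the washer $F(x,\,t)$.

By Lemma~\ref{lem:lattice}(a), the bars partition the even levels, while the washers and the tips partition the odd levels.
Thus \emph{the cores and the washers partition $\Z^3$}.

\subsection{The filler and the brick}

Let $(Q,\,S)$ be a peg system.
Choose a positive integer $A$ such that $|z|\leq A$ for all $(v,\,z)\in Q$ and $|s|\leq A$ for all $s\in S$.
Let $I=[-3A,\,3A]$.

The \textbf{filler} is $F$, and the \textbf{brick} is
\[
B=\bigcup_{i\in I}C(0,\,i)\ \cup\bigcup_{i\in I\setminus S}F(0,\,i)\ \cup\bigcup_{(v,\,z)\in Q}F(v,\,z).
\]
The washers in the third union are the \textbf{pegs} of $B$.
The tips of the cores $C(0,\,s)$ with $s\in S$ are the \textbf{sockets} of $B$.
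So the brick is a stack of cores in which each tip other than a socket is surrounded by a washer, with the pegs resting on the bars.
We use the same words for translates of $F$ and $B$.

\begin{lemma}\label{lem:connected}
The filler and the brick are connected.
\end{lemma}

\begin{proof}
Each core and each washer is connected.
The tip of $C(0,\,i)$ lies directly below the bar of $C(0,\,i+1)$, so the stack of cores is connected.
Every washer of $B$ is $F(v,\,i)$ for some $v\in[-2,\,2]^2$ and $i\in I$.
By Lemma~\ref{lem:lattice}(b), it has a cube directly above the bar of $C(0,\,i)$.
\end{proof}

\begin{lemma}\label{lem:hole}
In any tiling of $\Z^3$ by $F$ and $B$, the hole of every filler and of every peg is a socket of some brick.
\end{lemma}

\begin{proof}
Let $c$ be the hole, and let $T$ be the tile that contains the filler or peg around it.
Then $c\notin T$.
This is clear for a filler, and the hole of the peg $F(v,\,z)$ lies in the core $C(v,\,z)$, which is disjoint from $B$ because $v\neq0$.
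So $c$ belongs to another tile $T'$.
All four horizontal neighbors of $c$ lie in $T$, so none lies in $T'$.

Every cube of a bar or a washer has a horizontal neighbor in that bar or washer.
For $i\in I\setminus S$, the tip of $C(0,\,i)$ has one in $F(0,\,i)$.
The only remaining possibility is that $T'$ is a brick and $c$ is one of its sockets.
\end{proof}

\begin{lemma}\label{lem:sound}
If $F$ and $B$ tile $\Z^3$, then $(Q,\,S)$ has a solution.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:hole}, the tiling contains a brick.
Translate the tiling so that this brick is $B$ itself.
Let $W$ be the set of pairs $(x,\,t)\in\Z^2\times\Z$ such that $B(x,\,t)$ is one of the tiles.
It has two properties:
\begin{enumerate}
\item[(i)] If $(x,\,t),\,(x,\,t')\in W$ and $|t-t'|\leq6A$, then $t=t'$.
\item[(ii)] If $(x,\,t)\in W$ and $(v,\,z)\in Q$, then $(x+v,\,t+z-s)\in W$ for some $s\in S$.
\end{enumerate}
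Property (i) holds because the two bricks share a core.
For (ii), the brick $B(x,\,t)$ has a peg with hole $(\lambda(x+v),\,2(t+z)+1)$.
By Lemma~\ref{lem:hole}, this cube is $u+(0,\,0,\,2s+1)$ for some tile $B+u$ and some $s\in S$.
Solving for $u$ gives $B+u=B(x+v,\,t+z-s)$.

For $(x,\,t)\in W$ and $v\in[-2,\,2]^2$, there is exactly one $(x+v,\,t')\in W$ with $|t'-t|\leq2A$.
Existence is trivial for $v=0$ and otherwise follows from (ii) with $z=0$; uniqueness follows from (i).
Denote this pair by $\sigma_v(x,\,t)$.
Then $\sigma_0$ is the identity, and
\[
\sigma_v\circ\sigma_{v'}=\sigma_{v+v'} \qquad \bigl(v,\ v',\ v+v'\in[-2,\,2]^2\bigr).
\]
Indeed, the two sides send $(x,\,t)$ to pairs over $x+v+v'$ whose last coordinates differ by at most $6A$, so (i) applies.
It follows that $\sigma_{e_1}$ and $\sigma_{e_2}$ are commuting bijections of $W$, and that $\sigma_{(a,\,b)}=\sigma_{e_1}^a\sigma_{e_2}^b$ for $(a,\,b)\in V$.
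Define $h\colon\Z^2\to\Z$ by
\[
(x,\,h(x))=\sigma_{e_1}^a\sigma_{e_2}^b(0,\,0) \qquad \bigl(x=(a,\,b)\bigr).
\]
Then $\sigma_v(x,\,h(x))=(x+v,\,h(x+v))$ for all $x\in\Z^2$ and $v\in V$.

We check that $h$ is a solution.
Fix $y\in\Z^2$ and $(v,\,z)\in Q$, and put $x=y-v$.
By (ii), $(y,\,h(x)+z-s)\in W$ for some $s\in S$.
As $|z-s|\leq2A$, this pair is $\sigma_v(x,\,h(x))=(y,\,h(y))$.
Therefore $\varphi_y(v,\,z)=s\in S$.

Moreover, the tile $B(x,\,h(x))$ contains the washer $F(y,\,h(y)+\varphi_y(v,\,z))$.
Since different tiles are disjoint, elements of $Q$ with different $v$ give different values of $\varphi_y$.
Elements with the same $v$ and different $z$ do so by the definition of $\varphi_y$.
\end{proof}

\begin{lemma}\label{lem:complete}
If $(Q,\,S)$ has a solution, then $F$ and $B$ tile $\Z^3$.
\end{lemma}

\begin{proof}
Let $h$ be a solution and let $n=|I|$.
Place the bricks
\[
B(x,\,h(x)+kn) \qquad (x\in\Z^2,\ k\in\Z).
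\]
Each is a union of cores and washers.
Since $I$ contains one element of each residue class modulo $n$, every core lies in exactly one of these bricks.

Now consider a washer $F(y,\,t)$, and let $i\in I$ satisfy $i\equiv t-h(y)\pmod n$.
A brick $B(x,\,h(x)+kn)$ can contain this washer in two ways.
\begin{itemize}
\item If $x=y$, then $t=h(y)+kn+i$ and $i\notin S$. In this case $k$ is determined.
\item If $x\neq y$, the washer is a peg, so $x=y-v$ and $t=h(y-v)+kn+z$ for some $(v,\,z)\in Q$.
Then $i\equiv\varphi_y(v,\,z)\pmod n$, and since $S\subset I$, we get $i=\varphi_y(v,\,z)\in S$.
As $\varphi_y$ is injective, $i$ determines $(v,\,z)$, and hence $x$ and $k$.
\end{itemize}
The two cases exclude each other, so every washer lies in at most one brick.
We complete the tiling by placing a filler on each washer that lies in none.
\end{proof}

The brick is computable from $(Q,\,S)$, and both polycubes are connected by Lemma~\ref{lem:connected}.
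By Lemmas~\ref{lem:sound} and~\ref{lem:complete}, they tile $\Z^3$ exactly when $(Q,\,S)$ has a solution.
Together with Theorem~\ref{thm:peg}, this proves Theorem~\ref{thm:main}.

\section{Conclusion}

We have reduced the domino problem to translational tiling with two connected polycubes, using one arithmetic step and one geometric step.
All the information about the Wang tiles is carried by the brick.
The result extends to every dimension $d\geq3$: the tiles $F\times\{0\}^{d-3}$ and $B\times\{0\}^{d-3}$ tile $\Z^d$ exactly when they tile each three-dimensional slice parallel to them.

The argument avoids Kim's general simulation of disconnected tiles by connected ones, and it does not reprove that separate theorem.
Nor does it give the one-tile result of~\cite{DL1}, because the unused sockets have to be plugged by a second tile.
In the plane, the case $(d,\,k)=(2,\,2)$ is listed as open in~\cite{DL1}, even for disconnected tiles.
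Our construction uses the third dimension both to store the heights and to let the bars cross the washers, so that case would require a new idea.

\end{document}
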